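\documentclass[12pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Laurent phenomenon algebras arising from surfaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Wilson \cite{W1} proved that the quasi-arcs of an unpunctured marked surface, orientable or not, index the cluster variables of a Laurent phenomenon algebra whose mutations are the flips. We give a short proof. All flips are handled by one argument, in which a lambda length is set equal to zero.
\end{abstract}

\tableofcontents

\section{Introduction}

A cluster algebra is generated from an initial seed by mutations, each of which trades one variable for another by means of a binomial relation. Fomin and Zelevinsky \cite{FZ} showed that the variables so obtained are Laurent polynomials in the initial ones, and that this behaviour persists for many relations which are not binomial. The \textit{Laurent phenomenon algebras}, or LP algebras, of Lam and Pylyavskyy \cite{LP} provide a mutation rule in this wider setting.

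Triangulated orientable surfaces give rise to cluster algebras \cite{FST}. On a non-orientable surface Dupont and Palesi \cite{DP} found a similar structure, in which one-sided closed curves appear alongside arcs. Wilson adjusted their notion of compatibility, following a suggestion of Pylyavskyy, and proved the following result, which is the main theorem of \cite{W1}.

\medskip

\noindent\textbf{Theorem \ref{main}.} \textit{Let $T$ be a quasi-triangulation of an unpunctured marked surface $(S,M)$, orientable or not. The cluster variables, clusters and mutations of the LP algebra $\mathcal{A}_{LP}(\Sigma_T)$ correspond bijectively to the quasi-arcs, quasi-triangulations and flips of $(S,M)$, the variable of a quasi-arc being its lambda length. In particular, the cluster complex is isomorphic to $\Delta^{\otimes}(S,M)$ and the exchange graph to $E^{\otimes}(S,M)$.}

\medskip

The proof in \cite{W1} lifts triangulations to the orientable double cover and compares LP mutation with the mutation of anti-symmetric quivers. It then classifies the surfaces on which two exchange polynomials can coincide, and checks the flips near one-sided curves one configuration at a time. The sequel \cite{W2}, which treats laminated surfaces, also works with these quivers.

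Our proof uses neither the double cover nor quivers, and does not compute the mutated exchange polynomials. The idea is that the exchange polynomial of a quasi-arc $\delta$ is the one irreducible relation which the other variables of the seed satisfy when $x_\delta=0$. LP mutation merely rewrites this relation in new variables, so it has to produce the exchange polynomial of the flipped quasi-triangulation. To give a meaning to $x_\delta=0$ we need the Laurent property of lambda lengths, which follows from Cramer's rule in the plane. The same calculation shows that distinct quasi-arcs have distinct lambda lengths, a point left implicit in \cite{W1}.

Several ingredients have precedents. The Laurent property is due to Dupont and Palesi \cite{DP}, and our proof of it is a bare form of the matrix method of \cite{MW,GPW}. Reduction modulo a variable underlies the caterpillar lemma \cite{FZ}. Laurentness has been used to identify LP exchange data by Lam and Pylyavskyy \cite{LP2} and by Du and Li \cite{DL}. Fei and Xue \cite{FX}, in constructing an LP algebra of rank five, likewise obtain the Laurent rings first and verify the mutation rule afterwards. The last step of Lemma \ref{distinct} is the observation that settles Case 4 of Wilson's classification. No result of \cite{W1} or \cite{W2} is used.

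Sections 2 and 3 set up LP algebras and quasi-cluster algebras, including the description of flips on which the statement of the theorem depends. The proof occupies Section 4.

\section{Laurent phenomenon algebras}

The definitions in this section are those of \cite{LP}. Let $R$ be a unique factorisation domain containing $\mathbb{Z}$, and $\mathcal{F}$ a field of rational functions in $n$ variables over $\mathrm{Frac}(R)$. A \textit{\textbf{seed}} consists of a transcendence basis $x_1,\dots,x_n$ of $\mathcal{F}$, the \textit{\textbf{cluster}}, and irreducible \textit{\textbf{exchange polynomials}} $F_1,\dots,F_n\in R[x_1,\dots,x_n]$. It is required that $F_i$ does not involve $x_i$ and is divisible by no $x_j$.

\begin{defn}
The \textit{\textbf{normalisation}} of $F_i$ is $\hat F_i:=F_i/\prod_{j\neq i}x_j^{a_j}$, where $F_j^{a_j}$ is the highest power of $F_j$ dividing $F_i|_{x_j\leftarrow F_j/x}$ and $x$ is a new indeterminate.
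\end{defn}

\begin{defn}
\textit{\textbf{Mutation}} in direction $i$ replaces $x_i$ by $x_i':=\hat F_i/x_i$ and keeps each $F_j$ that does not involve $x_i$. If $F_j$ involves $x_i$, put $Z:=\hat F_i|_{x_j\leftarrow 0}$ and define $F_j'$ as follows.
\begin{description}
\item[(Step 1)] Substitute $x_i\leftarrow Z/x_i'$ in $F_j$.
\item[(Step 2)] Remove all factors in common with $Z$.
\item[(Step 3)] Multiply by a Laurent monomial to obtain a polynomial divisible by no variable of the new cluster.
\end{description}
\end{defn}

All we need from the theory is that this definition makes sense.

\begin{lem}[Lemma 2.7 and Proposition 2.15, \cite{LP}]\label{valid}
Mutation is well defined and produces a seed. In particular, each $F_j'$ is irreducible.
\end{lem}

The polynomials $F_j'$ are determined up to units of $R$. As usual we identify seeds whose variables and polynomials agree up to such units; this is compatible with mutation \cite[Lemma 3.1]{LP}. The \textit{\textbf{LP algebra}} $\mathcal{A}_{LP}(\Sigma)$ is generated over $R$ by the variables of all seeds reachable from $\Sigma$. The clusters of these seeds are the maximal simplices of its \textit{\textbf{cluster complex}}. They are also the vertices of its \textit{\textbf{exchange graph}}, whose edges are the mutations.

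\section{Quasi-cluster algebras}

Let $S$ be a compact connected surface with non-empty boundary, and $M\subset\partial S$ a finite set meeting every boundary component. Discs with fewer than four marked points are excluded. We write $B$ for the set of boundary segments and $M_k$ for the M\"obius strip with $k$ marked points. Until Subsection \ref{proofmain} we assume $(S,M)\neq M_1$.

An \textit{\textbf{arc}} is a simple curve joining marked points which is neither contractible nor isotopic to a boundary segment. Curves are taken up to isotopy, and \textit{\textbf{cross}} if their geodesic representatives meet in the interior of $S$. An \textit{\textbf{ideal triangulation}} is a maximal set of non-crossing arcs.

We call an arc $\ell$ a \textit{\textbf{M\"obius loop}} if it bounds a copy of $M_1$. This strip contains exactly one arc $\alpha_\ell$ and one one-sided simple closed curve $\beta_\ell$, and we call $(\alpha_\ell,\beta_\ell)$ a \textit{\textbf{pair}}. Cutting the strip along $\alpha_\ell$ gives a triangle. As there are no punctures, every triangle with two identified sides is of this form.

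A point of the decorated Teichm\"uller space $\tilde{\mathcal{T}}(S,M)$ is a complete finite-area hyperbolic structure on $S\setminus M$ with geodesic boundary, together with a horocycle at each marked point. The \textit{\textbf{lambda length}} of an arc or boundary segment $\gamma$ is the function $x_\gamma=e^{l/2}$, where $l$ is its signed length between the horocycles. For a one-sided closed geodesic of length $l$ it is $2\sinh(l/2)$.

\begin{prop}[\cite{DP}; see also \cite{H,P}]\label{facts}\leavevmode
\begin{enumerate}
\item[(a)] All ideal triangulations have the same number $n$ of arcs, and any two are connected by exchanging diagonals of quadrilaterals.
\item[(b)] In a maximal set of non-crossing arcs and one-sided simple closed curves, each closed curve is $\beta_\ell$ for some M\"obius loop $\ell$ of the set. Replacing these $\beta_\ell$ by $\alpha_\ell$ gives an ideal triangulation.
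\item[(c)] The lambda lengths of an ideal triangulation and of $B$ give a homeomorphism $\tilde{\mathcal{T}}(S,M)\to\mathbb{R}_{>0}^{\,n+|B|}$.
\item[(d)] The diagonals $e,f$ of a quadrilateral with consecutive sides $a,b,c,d$ satisfy $x_ex_f=x_ax_c+x_bx_d$. A M\"obius loop satisfies $x_\ell=x_{\alpha_\ell}x_{\beta_\ell}$.
\end{enumerate}
\end{prop}

\begin{defn}[\cite{W1}]
The \textit{\textbf{quasi-arcs}} are the one-sided simple closed curves and the arcs other than M\"obius loops. Two of them are \textit{\textbf{compatible}} if they do not cross or if they form a pair. The maximal compatible sets are the \textit{\textbf{quasi-triangulations}}. They are the maximal simplices of the \textit{\textbf{quasi-arc complex}} $\Delta^{\otimes}(S,M)$. They are also the vertices of the graph $E^{\otimes}(S,M)$, in which two are joined by a \textit{\textbf{flip}} if they differ in one quasi-arc.
\end{defn}

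The next two statements translate Proposition \ref{facts} into this language; compare \cite[Section 3]{W2}.

\begin{lem}\label{ideal}
Replacing each M\"obius loop $\ell$ by $\beta_\ell$ is a bijection from ideal triangulations to quasi-triangulations. We denote its inverse by $T\mapsto T^\circ$.
\end{lem}

\begin{proof}
The arc $\alpha_\ell$ determines $\ell$ and $\beta_\ell$. Moreover, two distinct arcs paired with the same closed curve cross. Indeed, if $g$ is the glide reflection along a lift of that curve, the arcs have lifts $(p,gp)$ and $(q,gq)$ with $q$ between $p$ and $g^2p$, and then $(q,gq)$ crosses $(gp,g^2p)$. So a third quasi-arc compatible with both $\alpha_\ell$ and $\beta_\ell$ crosses neither of them. It does not cross $\ell$ either, since every geodesic crossing $\ell$ crosses $\alpha_\ell$ or $\beta_\ell$.

Given a compatible set $C$, we therefore get a non-crossing set on replacing $\alpha_\ell$ by $\ell$ in each pair contained in $C$. Extending it to a maximal one and applying (b) gives an ideal triangulation whose image contains $C$. Every image consists of $n$ compatible quasi-arcs, so the images are exactly the maximal compatible sets. Finally, the pairs in $T$ determine the M\"obius loops of $T^\circ$.
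\end{proof}

For $\gamma\in T$ put $\gamma^\circ:=\ell$ if $\gamma$ belongs to a pair $(\alpha_\ell,\beta_\ell)$ in $T$, and $\gamma^\circ:=\gamma$ otherwise. Then $\gamma^\circ$ is a diagonal of a quadrilateral $Q_\gamma$ made of two distinct triangles of $T^\circ$. If two adjacent sides of $Q_\gamma$ coincide in $S$, as happens when $\gamma^\circ$ is a M\"obius loop, then the absence of punctures forces $Q_\gamma$ to close up to a copy of $M_2$. Its boundary consists of the two remaining sides $a,b$, which are distinct because $S$ is not closed.

\begin{prop}\label{flips}
The graph $E^{\otimes}(S,M)$ is connected. Each $\gamma\in T$ has a unique flip $\mu_\gamma(T)=(T\setminus\{\gamma\})\cup\{\gamma'\}$, and $x_\gamma x_{\gamma'}=P_\gamma$, where $P_\gamma$ is of one of three types.
\begin{enumerate}
\item[(1)] No two adjacent sides of $Q_\gamma$ coincide. If its consecutive sides are $a,b,c,d$, then $P_\gamma=x_ax_c+x_bx_d$.
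\item[(2)] Two adjacent sides coincide, and $\gamma$ is not the arc of a pair in $T$. Then $P_\gamma=x_a+x_b$.
\item[(3)] $\gamma$ is the arc of a pair $(\gamma,\beta)$ in $T$. Then $P_\gamma=\big((x_a+x_b)^2+x_ax_bx_\beta^2\big)/x_\beta^2$.
\end{enumerate}
\end{prop}

\begin{proof}
For a flip $T'$ at $\gamma$, the triangulation $T'^\circ$ contains all arcs of $T^\circ$ other than $\gamma$ and $\gamma^\circ$. In types (1) and (2) the flip is therefore the exchange of the diagonal $\gamma^\circ$. All diagonal exchanges occur in this way, so (a) gives connectedness. In type (1) neither diagonal is a M\"obius loop, and the relation is (d). In type (2) the diagonals are a M\"obius loop $\ell$ and an arc $c$, and the repeated side is $\alpha_\ell$. Dividing $x_\ell x_c=x_{\alpha_\ell}(x_a+x_b)$ by $x_{\alpha_\ell}$ gives $x_{\beta_\ell}x_c=x_a+x_b$. In type (3) the flip keeps $\beta$, so it exchanges the two M\"obius loops of $M_2$. Here $\gamma$ and $\gamma'$ are the diagonals of a quadrilateral with sides $c,a,c,b$, where $x_c=(x_a+x_b)/x_\beta$ by type (2).
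\end{proof}

By (c) and (d), the lambda lengths of $T\cup B$ are algebraically independent, and
\[
L_T:=\mathbb{Z}[x_e^{\pm1}:e\in T\cup B]=\mathbb{Z}[x_e^{\pm1}:e\in T^\circ\cup B].
\]
By Proposition \ref{flips}, the fraction field $\mathcal{F}$ of $L_T$ does not depend on $T$. As in \cite{W1}, the coefficient ring is $R:=\mathbb{Z}[x_b:b\in B]$. Let $F_\gamma$ be the numerator of $P_\gamma$, written in the variables of $T\cup B$, and set
\[
\Sigma_T:=\big(\{x_\gamma\}_{\gamma\in T},\{F_\gamma\}_{\gamma\in T}\big).
\]

\section{Connecting flips and LP mutation}

\subsection{The seed of a quasi-triangulation.}

We call the sides $a,b,c,d$ in type (1), and $a,b$ in types (2) and (3), the \textit{\textbf{outer sides}} of $Q_\gamma$. An outer side $a$ is never $\gamma^\circ$, nor the arc of a pair in $T$. Thus $x_a$ is either a single variable or, when $a$ is a M\"obius loop, the product of the two variables of a pair. Distinct outer sides involve different variables, and $x_\gamma$ does not occur in $F_\gamma$.

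\begin{lem}\label{irreducible}
Each $F_\gamma$ is irreducible and is not a monomial. Hence $\Sigma_T$ is an LP seed.
\end{lem}

\begin{proof}
Choose a variable $y$ occurring in $F_\gamma$, taking $y=x_\beta$ in type (3). Then $F_\gamma=Ay^k+C$, where $k\in\{1,2\}$ and $A,C$ are non-zero coprime polynomials, free of $y$, with positive coefficients. By Gauss's lemma, a factorisation would require $k=2$ and $-C/A$ to be a square. But $-C/A$ is negative at positive values of the variables.
\end{proof}

\begin{lem}\label{distinct}
If $\gamma,\delta\in T$ are distinct, then $F_\gamma\neq F_\delta$.
\end{lem}

\begin{proof}
If $(\gamma,\beta)$ is a pair, then $F_\gamma$ is the only exchange polynomial involving $x_\beta$ but not $x_\gamma$. So suppose that $F_\gamma=F_\delta$ with neither of type (3). Then $\gamma^\circ\neq\delta^\circ$, and $Q_\gamma$ and $Q_\delta$ have the same outer sides. These include neither $\gamma^\circ$ nor $\delta^\circ$.

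If the quadrilaterals shared a triangle, $\delta^\circ$ would be a side of $Q_\gamma$, hence its repeated side in type (2). Then $Q_\delta$ would have consecutive sides $\gamma,a,\gamma,b$, making $\gamma^\circ$ an outer side. So the four triangles are distinct. Each outer side lies in both quadrilaterals, and every other edge already occurs twice within one of them. The four triangles therefore form a closed surface, which is impossible.
\end{proof}

\begin{lem}\label{normal}
Let $\gamma,\delta\in T$ be distinct. Unless $(\gamma,\delta)$ is a pair $(\alpha_\ell,\beta_\ell)$, the polynomial $F_\delta$ does not divide $F_\gamma|_{x_\delta\leftarrow0}$. Moreover, $\hat F_\gamma=P_\gamma$ for all $\gamma\in T$.
\end{lem}

\begin{proof}
Outside the excepted case, the formulae of Proposition \ref{flips} show that $F_\gamma|_{x_\delta\leftarrow0}$ is a monomial or $F_\gamma$ itself. By Lemmas \ref{irreducible} and \ref{distinct} it is not divisible by $F_\delta$. It is congruent modulo $F_\delta$ to $F_\gamma|_{x_\delta\leftarrow F_\delta/x}$, so $x_\delta$ does not enter the denominator of $\hat F_\gamma$. In the excepted case $F_\delta=x_a+x_b$ and
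\[
F_\gamma|_{x_\delta\leftarrow F_\delta/x}=F_\delta^2\,(1+x_ax_b/x^2),
\]
so $x_\delta$ enters with exponent $2$, as it does in $P_\gamma$.
\end{proof}

\subsection{Lambda lengths as determinants and traces.}

Fix $\sigma\in\tilde{\mathcal{T}}(S,M)$ and lift $T^\circ$ to the universal cover, a convex region of the upper half-plane. We use the standard dictionary \cite{P,DP} in which the vector $\pm(s,t)\in\mathbb{R}^2$ represents the horocycle centred at $s/t$ of Euclidean diameter $t^{-2}$ (or the line at height $s^2$, if $t=0$). Each vertex of the lifted triangulation thus becomes a vector, defined up to sign. The lambda length between vertices $u,v$ is $x_{uv}=|\det(u,v)|$. Deck transformations act by matrices of determinant $\pm1$, also defined up to sign, and a one-sided curve with holonomy $g$ has lambda length $|\operatorname{tr}g|$.

\begin{lem}\label{laurent}
In the basis given by the ends of any lifted edge, the coordinates of all vertices and the entries of all deck transformations belong to $L_T$. Consequently $L_T$ contains the lambda length of every quasi-arc.
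\end{lem}

\begin{proof}
By Cramer's rule, the vertices of a triangle satisfy
\begin{equation}\label{cramer}
w=\pm\frac{x_{vw}}{x_{uv}}\,u\pm\frac{x_{uw}}{x_{uv}}\,v .
\end{equation}
The coefficients lie in $L_T$. Any vertex is reached from the given edge by crossing finitely many triangles, so its coordinates lie in $L_T$. A deck transformation sends the two basis vectors to vertices, so its entries lie in $L_T$ too. Now take determinants and traces. The vectors can be chosen continuously in $\sigma$, and lambda lengths never vanish, so by (c) none of the signs in this computation depends on $\sigma$.
\end{proof}

\begin{lem}\label{injective}
Distinct quasi-arcs have distinct lambda lengths.
\end{lem}

\begin{proof}
The lambda lengths within a quasi-triangulation $T$ are distinct. By (c) and (d) there is a point $\sigma$ at which all of $T\cup B$, and so all of $T^\circ$, has lambda length $1$. It suffices to show that $x_\delta(\sigma)\neq1$ for every quasi-arc $\delta\notin T$. A lift of $\delta$ crosses some lifted edge $(u,v)$, and in the basis $u,v$ all the coordinates of Lemma \ref{laurent} are integers.

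If $\delta$ is an arc, the ends of its lift are $\pm(pu+qv)$ and $\pm(ru-sv)$ with $p,q,r,s\geq1$. Hence $x_\delta=ps+qr\geq2$.

If $\delta$ is closed, let $g$ be the glide reflection along its lift, taken with positive trace. Choose the signs of $u,v$ so that the cone they span contains an attracting eigenvector of $g$. The edge $(gu,gv)$ meets the axis further along and does not cross $(u,v)$, so $g$ maps this cone into itself. Thus
\[
gu=pu+qv,\qquad gv=ru+sv,\qquad p,q,r,s\geq0,\qquad ps-qr=-1 .
\]
Suppose $x_\delta=p+s=1$. After swapping $u$ and $v$ if necessary, we get $gu=v$ and $gv=u+v$. By \eqref{cramer}, the vertices $u,v,u+v$ span a lifted triangle, and $g$ identifies two of its sides. So $\delta=\beta_\ell$ for a M\"obius loop $\ell\in T^\circ$, contradicting $\delta\notin T$.
\end{proof}

\subsection{Flips as LP mutations.}

\begin{prop}\label{mutation}
For every quasi-triangulation $T$ and every $\gamma\in T$, the LP mutation of $\Sigma_T$ at $x_\gamma$ is $\Sigma_{\mu_\gamma(T)}$.
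\end{prop}

\begin{proof}
Put $T':=\mu_\gamma(T)$. By Lemma \ref{normal} the new variable is $P_\gamma/x_\gamma=x_{\gamma'}$. Its exchange polynomial is $F_\gamma$ in both seeds, since a flip and its inverse have the same relation. Fix $\delta\in T\setminus\{\gamma\}$. Let $F_\delta'$ be the polynomial given by LP mutation, and $E$ the exchange polynomial of $\delta$ in $\Sigma_{T'}$. We must show that $F_\delta'=\pm E$.

If $(\gamma,\delta)=(\alpha_\ell,\beta_\ell)$, both are $x_a+x_b$. Otherwise $Z:=P_\gamma|_{x_\delta\leftarrow0}$ is defined, and by Lemma \ref{normal} it is not divisible by $F_\delta$.

\medskip

\noindent\underline{Setting $x_\delta$ to zero.} Let $L\subset L_T$ and $L'\subset L_{T'}$ be the Laurent rings in all the variables except $x_\delta$. The polynomial $F_\delta$ is prime in $L$, and so also in $L_{\mu_\delta(T)}=L[x_{\delta'}^{\pm1}]$. Consider the reduction map
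\[
\pi\colon L_{\mu_\delta(T)}\longrightarrow\mathrm{Frac}\big(L_{\mu_\delta(T)}/(F_\delta)\big).
\]
By Lemma \ref{laurent} it is defined on every lambda length, and $\pi(x_\delta)=\pi(P_\delta/x_{\delta'})=0$. The relation for flipping $\gamma$ in $T$ gives
\begin{equation}\label{reduced}
\pi(x_\gamma)\,\pi(x_{\gamma'})=\pi(Z)\neq0 .
\end{equation}
The relation for flipping $\delta$ in $T'$ expresses $E$ as $x_\delta$ times a product of lambda lengths, so $\pi(E)=0$.

\medskip

\noindent\underline{Changing variables.} By \eqref{reduced}, $\pi$ defines homomorphisms on both $L[Z^{-1}]$ and $L'[Z^{-1}]$. Since $Z$ does not involve $x_\gamma$, the substitution
\[
\theta\colon L[Z^{-1}]\longrightarrow L'[Z^{-1}],\qquad x_\gamma\mapsto Z/x_{\gamma'},
\]
is an isomorphism, and \eqref{reduced} says that $\pi\circ\theta=\pi$. The kernel of $\pi$ on $L[Z^{-1}]$ is generated by $F_\delta$. So its kernel on $L'[Z^{-1}]$ is generated by $\theta(F_\delta)$.

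Now $\theta(F_\delta)$ is the outcome of Step 1, while Steps 2 and 3 only multiply it by units of $L'[Z^{-1}]$. (If $F_\delta$ does not involve $x_\gamma$, then $F'_\delta=\theta(F_\delta)$.) Hence $F_\delta'$ generates the kernel. It is therefore a non-unit of $L'[Z^{-1}]$ which divides $E$. This ring is a localisation of a polynomial ring over $\mathbb{Z}$ in which $F_\delta'$ and $E$ are irreducible, by Lemmas \ref{valid} and \ref{irreducible}. Thus $F_\delta'=\pm E$.
\end{proof}

\subsection{Proof of the main theorem.}\label{proofmain}

\begin{thm}\label{main}
Let $T$ be a quasi-triangulation of an unpunctured marked surface $(S,M)$, orientable or not. The cluster variables, clusters and mutations of the LP algebra $\mathcal{A}_{LP}(\Sigma_T)$ correspond bijectively to the quasi-arcs, quasi-triangulations and flips of $(S,M)$, the variable of a quasi-arc being its lambda length. In particular, the cluster complex is isomorphic to $\Delta^{\otimes}(S,M)$ and the exchange graph to $E^{\otimes}(S,M)$.
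\end{thm}

\begin{proof}
Suppose $(S,M)\neq M_1$. By Proposition \ref{mutation} and the connectedness of $E^{\otimes}(S,M)$, the seeds of $\mathcal{A}_{LP}(\Sigma_T)$ are precisely the $\Sigma_{T'}$, where $T'$ runs over all quasi-triangulations. Every quasi-arc lies in some $T'$, so the cluster variables are the lambda lengths of the quasi-arcs. These are positive functions, and they are distinct by Lemma \ref{injective}. So $\gamma\mapsto x_\gamma$ is a bijection. It carries quasi-triangulations to clusters and, by Proposition \ref{mutation}, flips to mutations.

The surface $M_1$ has one boundary segment $b$ and two quasi-arcs $\alpha,\beta$. No arc encloses them, so its quasi-triangulations are $\{\alpha\}$ and $\{\beta\}$, with $x_\alpha x_\beta=x_b$. Since $x_b$ is irreducible in $R$, this is the LP algebra of rank one with exchange polynomial $x_b$.
\end{proof}

\subsection{Boundary segments without variables.}

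Wilson also considers giving boundary segments the constant length $1$. Our proof applies in that setting whenever at least one boundary segment keeps its variable, or $T^\circ$ has more than four triangles. Indeed, the boundary variables matter only in Lemmas \ref{irreducible} and \ref{distinct}. The first needs an outer side carrying a variable, and there is one unless $Q_\gamma$ is all of $S$ and there are no boundary variables. In the second, the outer sides of $Q_\gamma$ and $Q_\delta$ now agree apart from boundary segments of length $1$. The conclusion becomes that $S$ consists of the four triangles and has no boundary variables. This is consistent with \cite{W1}, where each of the five exceptional surfaces has four triangles and no boundary variables.

\begin{thebibliography}{99}

\bibitem{DL} Q. Du and F. Li. Some elementary properties of Laurent phenomenon algebras. arXiv:2201.02917, 2022.

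\bibitem{DP} G. Dupont and F. Palesi. Quasi-cluster algebras from non-orientable surfaces. \textit{J. Algebraic Combin.}, 42:429--472, 2015.

\bibitem{FX} J. Fei and C. Xue. Bhargava cubes and Laurent phenomenon algebras. arXiv:2612.29994, 2026.

\bibitem{FST} S. Fomin, M. Shapiro and D. Thurston. Cluster algebras and triangulated surfaces. Part I: Cluster complexes. \textit{Acta Math.}, 201:83--146, 2008.

\bibitem{FZ} S. Fomin and A. Zelevinsky. The Laurent phenomenon. \textit{Adv. in Appl. Math.}, 28:119--144, 2002.

\bibitem{GPW} C. Gilbert, M. Philbin and K. Wright. Matrix formulae and skein relations for quasi-cluster algebras. arXiv:2312.06148, 2023.

\bibitem{H} A. Hatcher. On triangulations of surfaces. \textit{Topology Appl.}, 40:189--194, 1991.

\bibitem{LP} T. Lam and P. Pylyavskyy. Laurent phenomenon algebras. \textit{Camb. J. Math.}, 4:121--162, 2016. arXiv:1206.2611.

\bibitem{LP2} T. Lam and P. Pylyavskyy. Linear Laurent phenomenon algebras. arXiv:1206.2612, 2012.

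\bibitem{MW} G. Musiker and L. Williams. Matrix formulae and skein relations for cluster algebras from surfaces. arXiv:1108.3382, 2011.

\bibitem{P} R. C. Penner. The decorated Teichm\"uller space of punctured surfaces. \textit{Comm. Math. Phys.}, 113:299--339, 1987.

\bibitem{W1} J. Wilson. Laurent phenomenon algebras arising from surfaces. \textit{Int. Math. Res. Not.}, 2018(12):3800--3833, 2018. arXiv:1608.04794.

\bibitem{W2} J. Wilson. Laurent phenomenon algebras arising from surfaces II: Laminated surfaces. arXiv:1802.06962, 2018.

\end{thebibliography}

\end{document}
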